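\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1:} }{\hfill$\square$\par\medskip}

\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}

\begin{document}

\title{Existence of Curves with a Fixed Complex Structure\\ on Rational Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Plane curves with a prescribed general complex structure on the normalization are counted in \cite{I} and \cite{P} in genus one, in \cite{KQR}, \cite{Z1}, and \cite{Z2} in genus two, and in \cite{Z3} in genus three. The genus-two count is extended to del Pezzo surfaces in \cite{BMT}. In arbitrary genus and on an arbitrary blowup of the plane, the first question is whether there is anything to count. For $\P^2$ this is answered by the Brill--Noether theorem \cite{GH}. This paper proves the corresponding existence theorem for the plane blown up at any number of general points.

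Let $X$ be the blowup of the complex projective plane at general points $q_1,\ldots,q_k$, with line class $H$ and exceptional classes $E_i$. For a class
$$\be=(d;m_1,\ldots,m_k)=dH-\sum m_iE_i,$$
put $m_i=0$ for $i>k$, and let
$$\de(\be)=-K_X\cdot\be=3d-\sum m_i,\qquad \nu(\be)=d-m_1.$$
We say that $\be$ is {\it realized in genus $g$} if a general curve $C$ of genus $g$ admits a map to $X$ of class $\be$ which is birational onto its image. Equivalently, $C$ has a plane model of degree $d$ with multiplicity $m_i$ at $q_i$, where $C$ and the points are chosen independently. The class $\be$ is {\it standard} if
$$m_1\ge m_2\ge\cdots\ge0\qquad\hbox{and}\qquad d\ge m_1+m_2+m_3.$$
Quadratic Cremona transformations bring every class realized in some genus $g\ge2$ to standard form, so it is enough to consider standard classes.

\begin{thm}\label{main}
Let $g\ge2$ and let $\be$ be a standard class. If $\be$ is realized in genus $g$, then $\be\ne(4;2,2)$ and
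\begin{align}
2(d-m_1)&\ge g+2,\label{pencil}\\
3d-\sum m_i&\ge 2g-2+\max\Big\{0,\;8-\sum\min(m_i,2)\Big\}.\label{dim}
\end{align}
The converse holds if $m_9\le1$ or $\de(\be)\ge16$. In particular, these conditions are necessary and sufficient in every genus $g\ge2$ on general del Pezzo surfaces, and for any number of points in every genus $g\ge9$.
\end{thm}

Let $N_{g,\be}$ be the number of irreducible curves of class $\be$ with normalization $C$ through $\de(\be)-2g+2$ general points of $X$. By Lemmas~\ref{ac} and~\ref{simple} below, it is finite, and it is positive exactly when $\be$ is realized in genus $g$. Thus Theorem~\ref{main} decides when $N_{g,\be}\neq0$, and when the Severi variety of genus-$g$ curves in $|\be|$ dominates $\mathcal M_g$. We do not compute the numbers $N_{g,\be}$. We also leave the converse open when $m_9\ge2$ and $\de(\be)\le15$, which by \eqref{dim} can happen only for $g\le8$.

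The table shows the largest genus realized for two series of classes; exponents denote repetition.
\begin{center}
\begin{tabular}{||c|c|c|c|c|c|c|c||}
\hline\hline
$k$&1&2&3&4&6&8&10\\ \hline
$(18;3^k)$&23&23&22&22&19&16&13\\ \hline
$(18;10,3^{k-1})$&14&14&14&14&14&12&9\\
\hline\hline
\end{tabular}
\end{center}

The proof rests on the following genus-zero statement.

\begin{thm}\label{rational}
If $R$ is a standard class with $\de(R)\ge2$ and $\nu(R)\ge1$, there is a free map $u\colon\P^1\to X$ of class $R$, birational onto its image. If $\de(R)\ge3$, it can be chosen so that
$$u^*T_X\cong\O(\de(R)-s)\oplus\O(s),\qquad s=\min\big\{\lfloor\de(R)/2\rfloor,\,2\nu(R)\big\}.$$
\end{thm}

The genus-zero Gromov--Witten invariants of these classes are enumerative by \cite{GP}. Hence they are all positive.

The closest earlier result to Theorem~\ref{main} is due to Cela and Lian \cite{CL3}. Sharpening \cite{F}, they settle the existence of nondegenerate maps from a general curve to the blowup of $\P^r$ along one linear subspace; among surfaces, this is the case $k=1$. Rational curves on those blowups are studied in \cite{CL2}. The dimension count behind \eqref{dim} comes from \cite{AC}; see also \cite{CL1}. With no condition on moduli, the existence of nodal curves on $X$ is settled for $k\le9$ in \cite{GLS}.

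Several of our tools are borrowed. Raising the genus by attaching a rational curve is the method of \cite{S}, \cite{L}, and \cite{CL3}. Here we attach one rational curve of large degree, supplied by Theorem~\ref{rational}, to a curve of genus at most six. The latter comes from a union of rational curves with at most three nodes each, as in the genus-two degeneration of \cite{KQR} and \cite{Z1}. The proof of Theorem~\ref{rational} combines the specialization to a surface with a $(-2)$-curve from \cite{AB} and \cite{V}, regeneration by a dimension count as in \cite{BHT}, the argument describing the weights of an integrable module in \cite[\S11.2]{Ka}, and a Grauert--M\"ulich argument as in \cite{PRT}.

Section~\ref{setup} fixes notation and collects the deformation theory. In Section~\ref{reduction} we state four propositions and deduce the theorems from them. The propositions are proved in Sections~\ref{ratsec} and~\ref{basesec}.

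\section{Notation and Setup}\label{setup}

A {\it birational} map from a curve will mean a morphism birational onto its image. Appending zero multiplicities to a class affects none of our statements. Put
$$F=H-E_1,\qquad Q=2H-E_1-E_2,\qquad A_i=3H-E_1-\cdots-E_i\quad(i\ge3).$$
The standard classes are exactly the sums of the classes $H,F,Q,A_i$:
\begin{equation}\label{decomp}
\be=aH+bF+cQ+\sum_{i\ge3}(m_i-m_{i+1})A_i,
\end{equation}
where $a=d-m_1-m_2-m_3$, $b=m_1-m_2$, and $c=m_2-m_3$. The pair $(\de,\nu)$ takes the values $(3,1)$, $(2,0)$, $(4,1)$, $(9-i,2)$ on $H$, $F$, $Q$, $A_i$. Therefore
\begin{equation}\label{fournu}
4\nu(\be)\ge\de(\be)\qquad\hbox{if $\be$ is standard and $m_1=m_2$.}
\end{equation}

For $k\ge4$, let $W$ be the group generated by the reflections in
$$Z_0=H-E_1-E_2-E_3,\qquad Z_i=E_i-E_{i+1}\quad(1\le i\le k-1).$$
These classes form a basis of $K_X^\perp$ and lie in one $W$-orbit. The coordinates of a class of $K_X^\perp$ in this basis are its products with $H,F,Q,A_3,\ldots,A_{k-1}$. The reflections are induced by a Cremona transformation and by reordering the points, so being realized in genus $g$ is $W$-invariant. A realized class has $d>0$ and $m_i\ge0$. If it is ordered but not standard, reflection in $Z_0$ lowers $d$. Hence it is $W$-equivalent to a standard class. A realized class also stays realized if some multiplicities are deleted, since we can blow down.

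A nonconstant map $u\colon\P^1\to Y$ to a smooth projective surface is {\it free} if $u^*T_Y\cong\O(r)\oplus\O(s)$ with $r\ge s\ge0$. We use the following facts from \cite[II.3]{Ko}. A rational curve through a very general point is free. Free birational curves of anticanonical degree $\de$ move in families of dimension $\de-1$; such a family has a member through $\de-1$ general points, but not through $\de$. A general deformation of a free map misses a given finite set and is transverse to a given reduced curve.

\begin{lmm}\label{smooth}
Let $X_0$ be the blowup of $\P^2$ at any distinct points, $C_0$ a connected nodal curve of arithmetic genus $g\ge2$, and $f\colon C_0\to X_0$ a birational map of class $\be$. If $H^1(f^*T_{X_0})=0$, then $\be$ is realized in genus $g$.
\end{lmm}

\begin{pf}
The relative scheme of morphisms is smooth at $f$ over the deformations of the pair $(C_0,X_0)$. Some point of $f(C_0)$ has a single reduced preimage, so the nearby maps from smooth curves are birational.
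\end{pf}

\begin{lmm}\label{ac}
Let $g\ge2$, and let $V$ be a component of the space of birational maps of class $\be$ from smooth genus-$g$ curves to $X$. If $V$ dominates $\mathcal M_g$, then its general member $f$ has $H^1(f^*T_X)=0$, and the general fiber of $V\to\mathcal M_g$ has dimension $\de(\be)-2g+2$.
\end{lmm}

\begin{pf}
Let $N=f^*T_X/T_C$, and let $N'$ be its quotient by torsion. By the lemma of Arbarello and Cornalba, the tangent space to $V_{\rm red}$ at a general point injects into $H^0(N')$; see \cite{AC} or \cite[\S2]{CH}. Thus $h^0(N')\ge3g-3>g$, and the line bundle $N'$ is nonspecial. So $H^1(N)=0$, and $V$ is smooth at $f$ with tangent space $H^0(N)$. By generic smoothness, $H^0(N)\to H^1(T_C)$ is onto. Hence $H^1(f^*T_X)=0$, and the fiber has dimension $\chi(f^*T_X)$.
\end{pf}

\begin{lmm}\label{simple}
If $\be=(d;m_1,\ldots,m_k)$ is realized in genus $g\ge2$ and $\de(\be)>2g-2$, then so is $(d;m_1,\ldots,m_k,1)$.
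\end{lmm}

\begin{pf}
There is an irreducible family $M$ of birational maps $C\to X$ of positive dimension. Only finitely many of them have a given image, so $M\times C\to X$ is dominant. For general $(f,x)$, the point $f(x)$ is a general point of $X$ and a smooth point of $f(C)$. Blow it up.
\end{pf}

\begin{lmm}\label{glue}
Suppose $\ga$ is realized in genus $g_0\ge2$, and $u\colon\P^1\to X$ is a birational map of class $R$ with $u^*T_X\cong\O(r)\oplus\O(s)$ and $r\ge s\ge h\ge0$. Then $\ga+R$ is realized in genus $g_0+h$.
\end{lmm}

\begin{pf}
Choose $f\colon C\to X$ of class $\ga$ with $H^1(f^*T_X)=0$. Since $X$ is rational and $f(C)$ has positive arithmetic genus, $K_X+\ga$ is effective. As $R$ is nef and $r\ge2$, we get $\ga\cdot R\ge r+s>h$.

Replace $u$ by a general deformation. Then $\ga\cdot R$ distinct points of $\P^1$ map to $f(C)$. If $h\ge1$, their images are distinct: evaluation at two distinct points is a smooth map to $X\times X$ because $s\ge1$, and the diagonal copy of $f(C)$ has codimension three. We can therefore glue $\P^1$ to $C$ at $h+1$ points. The pullback of $T_X$ to the union is an extension of $f^*T_X$ by $u^*T_X(-h-1)$. Both have $H^1=0$, and Lemma~\ref{smooth} applies.
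\end{pf}

\section{Decomposition of a Curve Class}\label{reduction}

\begin{prp}\label{exist}
Every standard class $R$ with $\de(R)\ge2$ and $\nu(R)\ge1$ is represented by a free birational map $u\colon\P^1\to X$.
\end{prp}

\begin{prp}\label{split}
If moreover $\de(R)\ge3$, one can choose $u$ so that both summands of $u^*T_X$ have degree at least $\min\{\lfloor\de(R)/2\rfloor,2\nu(R)\}$.
\end{prp}

These two propositions are proved in Section~\ref{ratsec}. Projection from $q_1$ gives a nonzero map $u^*T_X\to\O(2\nu(R))$, so the smaller summand has degree at most $2\nu(R)$. Theorem~\ref{rational} follows.

\begin{prp}\label{tetra}
Suppose $k\ge4$, $b\ge0$, and $g_0=10-k+b$ satisfies $2\le g_0\le6$. Then $2A_k+bF$ is realized in every genus from $2$ to $g_0$.
\end{prp}

\begin{prp}\label{sporadic}
Each of the following classes is realized in every genus from $2$ to $g_0$:
$$\begin{array}{ll}
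g_0=2:&(4;2),\quad(5;3,2),\quad3A_8;\\
g_0=3:&4H,\quad2A_8+A_7,\quad4A_8;\\
g_0=4:&5H,\quad(5;2),\quad(5;2,2),\quad(6;3,3),\quad3A_7.
\end{array}$$
\end{prp}

These two propositions are proved in Section~\ref{basesec}.

\begin{crl}\label{attach}
Suppose $\ga$ is realized in every genus from $2$ to $g_0$, the class $R$ is $W$-equivalent to a standard class $R'$, and $g\ge2$. Then $\ga+R$ is realized in genus $g$ in each of the following cases:
\begin{enumerate}
\item[(a)] $g\le g_0$, and $R=0$ or $\de(R)\ge2$;
\item[(b)] $\de(R)\ge3$, $\;\de(R)\ge2(g-g_0)$, and $2\nu(R')\ge g-g_0$.
\end{enumerate}
\end{crl}

\begin{pf}
In (a), either $R'$ is a multiple of $F$ or Proposition~\ref{exist} applies to it. Use Lemma~\ref{glue} with $h=0$, repeatedly in the first case. In (b) we may assume $g>g_0$, and we use Proposition~\ref{split} and Lemma~\ref{glue} with $h=g-g_0$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{main}]
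Suppose $\be$ has $p$ multiplicities greater than one and $l$ equal to one. Let $\be^\circ$ be the standard class obtained by deleting the latter, so that $\de(\be^\circ)=\de(\be)+l$.

\smallskip\noindent
(1) {\it Necessity.} The class $(4;2,2)$ has arithmetic genus one. Projection from $q_1$ is a map $C\to\P^1$ of degree $d-m_1$, and a general curve has gonality at least $(g+2)/2$. This gives \eqref{pencil}. By Lemma~\ref{ac}, $\de(\be)\ge2g-2$. If $p\le3$, the subgroup of $PGL_3$ fixing $q_1,\ldots,q_p$ has dimension $8-2p$. It acts freely on the birational maps from $C$ of class $\be^\circ$. Hence $\de(\be)+l-2g+2\ge8-2p$. These two inequalities give \eqref{dim}.

\smallskip\noindent
(2) {\it Removal of simple points.} Now assume the hypotheses of the converse. They also hold for $\be^\circ$. Note that $\be^\circ=(4;2,2)$ would force $\be=\be^\circ$, since $\be$ is standard. Moreover, $\de(\be^\circ)\ge2g-2+l$. By Lemma~\ref{simple}, it suffices to realize $\be^\circ$. So we assume that $m_1,\ldots,m_k\ge2$, and take $a,b,c$ as in \eqref{decomp}. In each of the three cases below we choose $\ga$ and apply Corollary~\ref{attach} to $R=\be-\ga$.

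\smallskip\noindent
(3) {\it The case $k\le3$.} Blowing down $2A_4$ shows that $(6;2^k)$ is realized in genera $2$ to $6$. Choose $\ga$ from the following table.
$$\begin{array}{c|l}
k&\ga\\ \hline
3&(6;2^3)\\
2&(6;2^2)\hbox{ if }a\ge2;\quad(5;2,2)\hbox{ if }a=1;\\
 &(6;3,3)\hbox{ if }a=0,\ m_2\ge3;\quad(5;3,2)\hbox{ if }a=0,\ m_2=2\\
1&(6;2)\hbox{ if }\nu(\be)\ge4;\quad(5;2)\hbox{ if }\nu(\be)=3;\quad(4;2)\hbox{ if }\nu(\be)=2\\
0&6H\hbox{ if }d\ge6;\quad dH\hbox{ if }d=4,5
\end{array}$$
The list is exhaustive by \eqref{pencil} and \eqref{dim}. In every case $R$ is standard; for $\ga=(5;3,2)$ this uses $\be\ne(4;2,2)$. Since $R$ is a sum of copies of $H,F,Q,A_3$, part (a) of the corollary applies if $g\le g_0$. Suppose $g>g_0$.

If $k=0$, then \eqref{dim} forces $\ga=6H$ and $\de(R)\ge2(g-6)$, and (b) applies by \eqref{fournu}. If $k\ge1$, each $\ga$ in the table has $g_0=2\nu(\ga)-2$. So \eqref{pencil} gives $2\nu(R)\ge g-g_0>0$, and in particular $\de(R)\ge3$. For $\ga=(6;2^k)$, inequality \eqref{dim} gives $\de(R)\ge2(g-6)$. For the other choices of $\ga$, the class $R$ is a sum of copies of $F$ and $Q$, so $\de(R)\ge4\nu(R)\ge2(g-g_0)$. Thus (b) applies.

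\smallskip\noindent
(4) {\it The case $4\le k\le8+b$.} Put
$$b'=\min(b,k-4),\qquad\ga=2A_k+b'F,\qquad g_0=10-k+b'.$$
Then $2\le g_0\le6$ and $\de(\ga)=2g_0-2$, so $\de(R)\ge2(g-g_0)$. The class $R$ is standard because $m_k\ge2$. We also have $2\nu(R)\ge g-g_0$. Indeed, if $b'=k-4$, then $g_0=6$ and this is \eqref{pencil}; if $b'=b$, it follows from \eqref{fournu}. So the corollary applies if $\de(R)\ge3$ or if $R$ is a multiple of $F$.

If $\de(\be)\ge16$, then $\de(R)\ge6$. Otherwise $k\le8$, and the only possibilities left are $R=A_8$, $2A_8$, or $A_7$. If $b'\ge1$, replace $(\ga,R,g_0)$ by $(\ga-F,R+F,g_0-1)$. The new $\ga$ is still covered by Proposition~\ref{tetra}, and the new $R$ has $\de(R)\in\{3,4\}$ and $\nu(R)\ge2$. So (b) applies. If $b'=0$, then $\be$ is $3A_8$, $4A_8$, $2A_8+A_7$, or $3A_7$. By \eqref{dim}, $g$ is at most $2$, $3$, $3$, or $4$, respectively, and Proposition~\ref{sporadic} applies.

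\smallskip\noindent
(5) {\it The case $k>8+b$.} Here $\de(\be)\ge16$. Put $j=8+b$, $\ga=2A_j+bF$, and $g_0=2$. Then $\de(R)=\de(\be)-2\ge\max\{14,2(g-2)\}$. By (b), it suffices to find a standard class $R'$, $W$-equivalent to $R$, with $4\nu(R')\ge\de(R')$.

Let $n=m_{j+1}\ge2$ and $\ell=m_3-n$. The sum \eqref{decomp} has $n$ terms $A_i$ with $i>j$, each with $\de(A_i)\le-b$, and $\ell$ terms $A_i$ with $i\le j$. Hence
\begin{equation}\label{sixteen}
16\le\de(\be)\le3a+4c+6\ell.
\end{equation}
The class $R=(d';m_1',\ldots,m_k')$ has nonnegative multiplicities, with
\begin{gather*}
d'=a+2c+3(n+\ell)-6,\qquad m_1'=m_2'=n+\ell+c-2,\\
m_i'\le m_3'=n+\ell-2\quad(3\le i\le j),\qquad m_i'\le m_{j+1}'=n\quad(i>j).
\end{gather*}
If $\ell\ge2$, the three largest multiplicities are $m_1',m_2',m_3'$, and their sum is $d'-a$. So $R$ is standard after reordering, and \eqref{fournu} applies.

Let $\ell\le1$, so that $m_i'\le n$ for all $i\ge3$. Put $e=d'-m_1'-m_2'-n=a+\ell-2$.

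Suppose $e\ge0$. By \eqref{sixteen}, $a+2c+3\ell\ge6$, which says that $d'\ge3n$. Hence no three multiplicities add up to more than $d'$, and reordering $R$ gives a standard class $R'$. If $m_1'\ge n$, then \eqref{fournu} applies. Otherwise the largest multiplicity is $n$, and
$$4\nu(R')-\de(R')\ge4(d'-n)-(3d'-n)=d'-3n\ge0.$$

Suppose $e<0$. By \eqref{sixteen}, $a+c+2\ell\ge4$. The Cremona transformation at $q_1,q_2,q_{j+1}$ adds $e$ to each of $d',m_1',m_2',m_{j+1}'$. The first two multiplicities become $n+a+c+2\ell-4\ge n$, and the degree exceeds their sum by $n$. All other multiplicities lie between $0$ and $n$, because $e\ge-2$. The result is standard after reordering, and \eqref{fournu} applies.
\end{pf}

\section{Proof of Propositions~\ref{exist} and~\ref{split}}\label{ratsec}

We may assume $k\ge4$. Free maps deform with the surface, and the degree of the smaller summand cannot drop under a small deformation. So it suffices to work with distinct points $q_i$ on a fixed smooth cubic $D$. Its proper transform, also denoted $D$, is anticanonical.

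Call such a surface {\it $D$-generic} if no nonzero class of $K^\perp$ restricts trivially to $D$. This holds for very general points of $D$. An irreducible curve other than $D$ with $\de=0$ would be disjoint from $D$. Therefore, on a $D$-generic surface,
\begin{equation}\label{positive}
\de(B)\ge1\qquad\hbox{for every irreducible curve }B\ne D.
\end{equation}
Call a class {\it free} if it is represented by a free birational map from $\P^1$ for some configuration of distinct points on $D$, and hence for a general one. A Cremona transformation centered at three general points of $D$ takes $D$ to a projectively equivalent cubic. So the set of free classes is $W$-invariant.

\subsection{Existence}

\begin{lmm}\label{root}
If $R$ is free and $R\cdot Z_i\ge1$, then $R+Z_i$ is free.
\end{lmm}

\begin{pf}
(1) By $W$-invariance, we may replace $Z_i$ by $Z=E_1-E_2$. Write $\de=\de(R)\ge2$. Blow up very general points $q_1,q_3,\ldots,q_k\in D$, and then a variable point $t$ of the proper transform of $D$. This gives a smooth family of surfaces $X_t$, whose very general member is $D$-generic. Let $X_0$ be the member with $t=q_1$. On it, $Z$ is the class of a $(-2)$-curve, and the only classes of $K^\perp$ trivial on $D$ are the multiples of $Z$. So every rational curve on $X_0$ other than $Z$ has positive anticanonical degree.

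\smallskip\noindent
(2) For general $t$, genus-zero stable maps of class $R$ pass through any $\de-1$ points of $X_t$. By properness, the same holds on $X_0$. Choose the points very general, and write the image cycle of such a map as $\sum n_vB_v+lZ$ with $B_v\ne Z$. The curve $B_v$ contains at most $\de(B_v)-1$ of the points, and $\sum n_v\de(B_v)=\de$. Hence there is a single curve $B=B_v$, with multiplicity one. It contains a very general point, so its normalization is free.

Replace $B$ by a general deformation. Its normalization meets $Z$ at
$$B\cdot Z=R\cdot Z+2l\ge l+1$$
distinct points. Attach a copy of $Z$ at each of $l+1$ of them. This gives a genus-zero stable map $u_0$ of class $R+Z$.

\smallskip\noindent
(3) The space of stable maps to the fibers of the family has dimension at least $(\de-1)+1$ at $u_0$. A nearby stable map consists of a main component, mapped birationally with anticanonical degree $\de$, and some teeth of class $Z$. On $X_0$ these maps depend on at most $\de-1$ parameters, since the main component leaves finitely many choices for the teeth. So $u_0$ deforms to a very general $X_t$, in a family of dimension at least $\de-1\ge1$. There the teeth are absent, by \eqref{positive}. We obtain a family of birational maps from $\P^1$ of class $R+Z$ which covers $X_t$. Its general member is free.
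\end{pf}

\begin{pf}[Proof of Proposition~\ref{exist}]
(1) Write $R=(d;m_1,\ldots,m_k)$ and $\de=\de(R)$. We first find a free class $\Lambda$ such that $R-\Lambda$ is a nonnegative combination of the $Z_i$. Put $e=\min\{d,\lfloor\de/2\rfloor\}$ and $m=3e-\de$, so that $e\ge1$ and $0\le m\le e$. Let
$$\Lambda=(e;m)\ \hbox{ if $m<e$ or $e=1$},\qquad\Lambda=(e;e-1,1)\ \hbox{ if $m=e\ge2$}.$$
The first class is represented by the covering family of maps $[xy_0:xy_1:z]$, where $x$, $y_i$, $z$ are general binary forms of degrees $m$, $e-m$, $e$. The second is represented by smooth rational curves of self-intersection $2e-2$. So $\Lambda$ is free, and $\de(\Lambda)=\de$.

We compare the products of $\Lambda$ and $R$ with the dual basis. Clearly $\Lambda\cdot H\le R\cdot H$ and $\Lambda\cdot A_i=\de\le R\cdot A_i$. Next, $\Lambda\cdot F\le\max\{\de-2e,1\}\le\nu(R)$, since $\de-2e$ either equals $d-\sum m_i$ or is at most $1$. Finally,
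$$R\cdot Q=\de-d+\sum_{i\ge3}m_i,\qquad2R\cdot Q-\de=d-m_1-m_2+\sum_{i\ge3}m_i\ge0,$$
so $R\cdot Q\ge\de-e=\Lambda\cdot Q$.

\smallskip\noindent
(2) Among the free classes $\Lambda$ with $\alpha=R-\Lambda=\sum c_iZ_i$ and all $c_i\ge0$, choose one minimizing $\sum c_i$. By Lemma~\ref{root}, $\Lambda\cdot Z_i\le0$ whenever $c_i>0$, so $\Lambda\cdot\alpha\le0$. Since $R$ is standard, $R\cdot\alpha\ge0$. Thus $\alpha^2\ge0$, and $\alpha\cdot H=c_0\ge0$. So both $\alpha$ and the nef class $\Lambda$ lie in the closed positive cone. By the Hodge index theorem, $\Lambda\cdot\alpha\le0$ forces $\alpha$ to be a multiple of $\Lambda$. As $\de(\alpha)=0<\de(\Lambda)$, we get $\alpha=0$, and $R$ is free.
\end{pf}

\subsection{The Splitting Type}

Let $R$ be as in Proposition~\ref{split}, and write $\de=\de(R)\ge3$. In this subsection, $X$ is a $D$-generic surface carrying a free birational map of class $R$. Let $M$ be an irreducible open subset of ${\rm Mor}(\P^1,X)$ consisting of such maps, with constant splitting type $\O(r)\oplus\O(s)$, $r\ge s$. If $r-s\le1$, there is nothing to prove. So assume $r-s\ge2$. The summands $\O(r)$ form a line subbundle of ${\rm ev}^*T_X$, where ${\rm ev}\colon M\times\P^1\to X$ is the evaluation map.

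\begin{lmm}\label{foliation}
There is a saturated invertible subsheaf $\mathcal F\subset T_X$ such that $u^*\mathcal F=\O(r)$ for general $u\in M$.
\end{lmm}

\begin{pf}
(1) The subbundle defines a lift $\tau\colon M\times\P^1\to\P(T_X)$ of the smooth map ${\rm ev}$. On $\{u\}\times\P^1$, the relative tangent bundle of ${\rm ev}$ is the kernel of
$$\big(H^0(u^*T_X)\otimes\O\big)\oplus T_{\P^1}\longrightarrow u^*T_X,$$
which is an extension of $\O(2)$ by $\O(-1)^{\oplus\de}$. The differential of $\tau$ maps it to ${\rm Hom}(\O(r),\O(s))=\O(s-r)$. This map vanishes because $s-r\le-2$. So the image of $\tau$ is a surface.

Let $\pi\colon Y\to X$ be a smooth projective model of this surface over $X$, chosen so that $\pi$ contracts no $(-1)$-curve. It suffices to show that $\pi$ is an isomorphism. For then $\tau$ defines a rational section of $\P(T_X)$, and a general $u$ misses its finitely many points of indeterminacy.

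\smallskip\noindent
(2) Write $K_Y=\pi^*K_X+\Delta$, where $\Delta$ is the ramification divisor. General members of $M$ lift to $Y$. The lifts cover $Y$, so a general lift is free; let $B$ be its image. Counting parameters gives
$$\de+2=\dim M\le-K_Y\cdot B+2=\de-\Delta\cdot B+2.$$
Since $B$ is nef, it is orthogonal to every component of $\Delta$. By adjunction, $B^2\ge\de-2>0$. So the intersection form is negative definite on the span of these components.

Suppose $\Delta\ne0$, and choose a component $\Gamma$ with $\Delta\cdot\Gamma<0$. Then $\Gamma^2<0$ and
$$K_Y\cdot\Gamma=-\de(\pi_*\Gamma)+\Delta\cdot\Gamma.$$
If $\pi(\Gamma)\ne D$, this number is negative. Then $\Gamma$ is a $(-1)$-curve and $\de(\pi_*\Gamma)=0$. By \eqref{positive}, $\pi$ contracts $\Gamma$, contrary to the choice of $Y$. If $\pi(\Gamma)=D$, then $\Gamma$ is not rational. Some limit of the curves $B$ meets $\Gamma$, and all components of this limit are rational. Hence $B\cdot\Gamma>0$, again a contradiction. So $\pi$ is \'etale, and it is an isomorphism because $X$ is simply connected.
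\end{pf}

We use the following theorem of Bogomolov and McQuillan; see \cite[Theorem~1]{KST}. If a foliation is regular along a complete curve and its restriction to that curve is ample, then the leaf through a general point of the curve is algebraic, with rationally connected closure.

\medskip
\begin{pf}[Proof of Proposition~\ref{split}]
(1) Since $r>0$ and the curves of $M$ cover $X$, the general leaves of $\mathcal F$ are rational curves. As $X$ is rational, they form a linear pencil. Let $L$ be its class, and let $\phi\colon\tilde X\to\P^1$ be the fibration obtained by resolving its base points. If these have multiplicities $\mu_i\ge1$, then
$$\de(L)=2+\sum\mu_i,\qquad L^2=\sum\mu_i^2.$$
A general $u\in M$ misses the base points. It is not a leaf, since its image moves in $\de-1\ge2$ parameters.

\smallskip\noindent
(2) We show that $\de(L)\le3$. At a general $u$, the differential of the map $u\mapsto\phi\circ u$ has kernel $H^0(\O(r))$. So the general fiber of this map has dimension $r+1$. Let $S\to\P^1$ be a desingularization of the base change of $\phi$ by $\phi\circ u$. The fiber gives an $(r+1)$-dimensional family of sections $\Sigma$ of the rational surface $S$. Hence $h^0(S,\O(\Sigma))\ge r+2$.

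Containing a general fiber of $S$ imposes at most two conditions on $|\Sigma|$. So some member of $|\Sigma|$ contains $n=\lfloor(r+1)/2\rfloor$ general fibers. Its other components are a section and components of fibers, and all are rational. Pushing forward to $X$ and using \eqref{positive}, we get $\de\ge n\,\de(L)$. Since $n\ge r/2>\de/4$, it follows that $\de(L)\le3$.

\smallskip\noindent
(3) Every member of the pencil is reduced. Indeed, if $\de(L)=2$, there are no base points. By \eqref{positive} and adjunction, each singular fiber is then a sum of two distinct $(-1)$-curves. If $\de(L)=3$, the general member is a smooth rational curve with $L^2=1$, so $|L|$ defines a birational morphism $X\to\P^2$. By \eqref{positive}, this morphism blows up distinct points, and so the pullback of each line is reduced.

Thus a general $u$ misses the finitely many points where $\phi$ is undefined or not smooth. Therefore $\O(s)=u^*T_X/u^*\mathcal F=(\phi\circ u)^*T_{\P^1}$, and $s=2R\cdot L$.

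If $\de(L)=3$, then $3L+K_X$ is effective. This gives $\de\le3R\cdot L<2s$, which is impossible. So $\de(L)=2$. As $L$ is nef and nonzero, we have $H\cdot L\ge1$, $F\cdot L\ge0$, $Q\cdot L\ge1$, and $A_i\cdot L\ge\de(L)=2$. By \eqref{decomp}, $R\cdot L\ge\nu(R)$. Hence $s\ge2\nu(R)$.
\end{pf}

\section{Proof of Propositions~\ref{tetra} and~\ref{sporadic}}\label{basesec}

\begin{lmm}\label{graph}
Let $X_0$ be a blowup of $\P^2$ at distinct points. Let $B_v\subset X_0$ be distinct immersed rational curves with $\de(B_v)\ge1$, indexed by the vertices of a connected graph of genus $g_0$ with all valences at most three. Suppose each edge $vw$ is assigned a transverse intersection of a branch of $B_v$ with a branch of $B_w$, and the points so chosen on the normalization of each $B_v$ are distinct. Then $\sum B_v$ is realized in every genus from $2$ to $g_0$.
\end{lmm}

\begin{pf}
By deleting edges, it is enough to treat genus $g_0$. Glue the normalizations $C_v$ along the graph to obtain $f\colon C_0\to X_0$. Let $N_v\cong\O(\de(B_v)-2)$ be the normal bundle of $C_v$, and let $P_v$ be the divisor of its nodes. At a node joining $C_v$ and $C_w$, the map $T_{X_0}\to N_v\oplus N_w$ is an isomorphism. So there is an exact sequence
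$$0\longrightarrow\bigoplus_vT_{C_v}(-P_v)\longrightarrow f^*T_{X_0}\longrightarrow\bigoplus_vN_v\longrightarrow0.$$
All line bundles in the outer terms have degree at least $-1$. Hence $H^1(f^*T_{X_0})=0$, and Lemma~\ref{smooth} applies.
\end{pf}

\subsection{The Classes $2A_k+bF$}

\begin{pf}[Proof of Proposition~\ref{tetra}]
(1) Suppose $g_0=2$, so that $k=8+b$. On the blowup at $k-1$ general points, the class $2A_{k-1}+(b-1)F$ has $\de=2$. It is represented by a free rational curve $B$. For $b\ge1$ this follows from Proposition~\ref{exist}. For $b=0$ the class is $(5;1,2^6)$, which is $W$-equivalent to $F$. The restricted tangent bundle is $\O(2)\oplus\O$, so $B$ is immersed.

A general member of $|F|$ meets $B$ transversally at four points. Blow up one of them. The two proper transforms have $\de=1$, meet transversally at three points, and add up to $2A_k+bF$. So Lemma~\ref{graph} applies.

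\smallskip\noindent
(2) Suppose $g_0=3+t$, where $t=7-k+b\in\{0,1,2,3\}$. Write $k-1=e_1+e_2+e_3$ with the $e_i\ge1$ as equal as possible. On the blowup at $q_1$, let $S_i$ be a general member of $|H+(e_i-1)F|$ for $i=1,2,3$, and let $S_4=E_1$. These curves are sections of the ruling $|F|$. The three linear systems have no base points. So we may assume that the four sections meet transversally, with no triple points, and that their intersection points lie on distinct fibers.

For $\{i,j,l\}=\{1,2,3\}$, we have $S_i^2=2e_i-1$ and $S_i\cdot S_j=e_i+e_j-1$. Blow up $e_i+e_j-e_l\ge0$ of the points of $S_i\cap S_j$. This makes $k-1$ points in all, of which $2e_i$ lie on $S_i$. The four proper transforms are $(-1)$-curves, and
$$S_1+S_2+S_3+S_4=2A_k+(k-7)F,\qquad S_i\cdot S_j=S_l\cdot S_4=e_l-1.$$

Each of the $k-1\ge3$ reducible fibers consists of two $(-1)$-curves. One of them meets two of the sections, and the other meets the other two. Add $t$ of these fibers, gluing at all five intersection points on each. The total class is now $2A_k+bF$, and each section has valence $t$.

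The number of indices $l$ with $e_l\ge2$ is $\min\{k-4,3\}$, which is at least $3-t=k-4-b$. For $3-t$ such indices, glue $S_i$ to $S_j$ and $S_l$ to $S_4$, at one point each. The resulting graph is connected and trivalent with $4+2t$ vertices, so its genus is $3+t$. Lemma~\ref{graph} applies.
\end{pf}

\subsection{The Remaining Classes}

\begin{pf}[Proof of Proposition~\ref{sporadic}]
In each case we give a configuration to which Lemma~\ref{graph} applies.

\smallskip\noindent
(1) Put $F'=H-E_2$. For the classes below, take general curves in the listed classes and glue at all their intersection points.
$$\begin{array}{c|l|c}
\hbox{class}&\hbox{components}&\hbox{genus}\\ \hline
(4;2)&H,H,F,F&2\\
(5;3,2)&F,F,F,F',F'&2\\
4H&H,H,H,H&3\\
(5;2,2)&F,F,E_2,F',F',F'&4\\
(6;3,3)&F,F,F,F',F',F'&4
\end{array}$$
The classes $(5;2)$ and $5H$ are obtained from $(5;2,2)$ by blowing down.

\smallskip\noindent
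(2) For the other four classes, let $L_{ij}$ be the line through $q_i$ and $q_j$, and let $M_{ij}$ be the conic through the other five of $q_1,\ldots,q_7$. For general points, these are $(-1)$-curves with sum $A_7$, meeting transversally at two points.

For $3A_7$, use $L_{ij}$ and $M_{ij}$ with $ij=12,34,56$. The lines form a triangle. So do the conics, being the images of the lines under the Geiser involution. Each line is disjoint from the two conics with other indices. Join the two triangles at one point of each $L_{ij}\cap M_{ij}$. The graph has genus four.

\smallskip\noindent
(3) For $2A_8+A_7$, start on the blowup at seven points. Take $L_{23}$, $M_{23}$, and general members $G$ and $G'$ of the base-point-free pencils $|F|$ and $|2A_7-F|$. Each of $G,G'$ meets each of $L_{23},M_{23}$ once, and $G\cdot G'=4$. All intersections are transverse, and there are no triple points. Blow up one point of $G\cap G'$, and glue each pair of the four curves once. The graph has genus three.

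\smallskip\noindent
(4) For $4A_8$, let $L=L_{12}$ and $M=M_{12}$. Let $L'$ and $M'$ be their images under the Bertini involution, of classes $2A_8-L$ and $2A_8-M$. Then $L\cdot M'=L'\cdot M=0$.

Step (1) of the previous proof, with $b=0$, exhibits a $(-1)$-curve $E$ meeting a $(-1)$-curve of class $2A_8-E$ transversally at three points. This persists for general points. Since $W$ is transitive on the $(-1)$-classes, it holds for both pairs $(L,L')$ and $(M,M')$. Glue each of these pairs at two points, and each of the pairs $(L,M)$ and $(L',M')$ at one point. The graph has genus three.

\smallskip\noindent
(5) For $3A_8$, take the $(-1)$-curve of class $(6;2^7,3)$ and a general free rational curve of class $A_7$. The latter is an immersed cubic, so it has a single node. Its normalization meets the $(-1)$-curve transversally at four points, at least three of which have distinct images. Gluing at three such points gives genus two.
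\end{pf}

\end{document}
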